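\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{frontmatter}

\title{The node-node distance distribution of a growing tree determines its seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the histogram of node-node distances in a large growing tree
carries a trace of the entire shape of the initial tree, the seed. For
exponential trees, Barab\'asi--Albert trees and all affine attachment rules,
each cumulant of the histogram approaches a multiple of $\ln N$ plus a random
constant. The joint law of finitely many of these constants determines the seed
up to isomorphism. Any two seeds with at least three nodes can thus be told
apart, with an advantage that does not vanish as $N\to\infty$, from
polylogarithmically many randomly sampled distances. The averaged histogram
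does not identify all seeds, and neither do its correlations of any fixed order.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A network formed by successive additions of nodes keeps its early links
forever. Whether they can be noticed later depends on what is measured. A full
map of a large network is seldom available, whereas the distribution of
distances between its nodes is one of the standard things to record. Here we
ask how much of the origin of a tree survives in this distribution.

The growth starts from a tree $S$ with $k\ge3$ nodes, called the seed. Given
the tree $T_N$ with $N$ nodes, a new leaf is linked to a node $v$ drawn with
probability proportional to the weight
\begin{equation}
w(v)=1+\beta(\deg v-2),\qquad 0\le\beta<1 .
\end{equation}
The weights add up to $N-2\beta$. The value $\beta=0$ gives the exponential
(uniform attachment) trees and $\beta=1/2$ the Barab\'asi--Albert trees. The
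range $0<\beta<1$ is that of affine preferential attachment. We put $b=1-\beta$.
Let $s(u,v)$ be the distance between two nodes, and let $p_N(\ell)$ be the
fraction of the $N^2$ ordered pairs with $s(u,v)=\ell$. The histogram $p_N$
belongs to a single tree and is therefore random. Its cumulants are denoted by
$\kappa_n(N)$, and $\E$ is the average over growths.

Malarz and Ku{\l}akowski \cite{mk} compared two seeds, the chain and the star
with four nodes. They found that the averages of the first two moments of the
distance remain different as $N$ grows, by iterative equations for $\beta=0$
and by simulations for $\beta=1/2$. Later work dealt with arbitrary seeds, but
allowed the observer to see the whole unlabeled tree. Bubeck, Mossel and R\'acz
\cite{bmr} conjectured that, for any two non-isomorphic seeds, the total
variation distance between the laws of $T_N$ stays bounded away from zero. This
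was proved by Curien, Duquesne, Kortchemski and Manolescu \cite{cdkm} for
$\beta=1/2$, by Bubeck, Eldan, Mossel and R\'acz \cite{bemr} for $\beta=0$, and
by Marchand and Manolescu \cite{mm} for $0<\beta<1$. These proofs count copies
of a suitable small tree in $T_N$, weighted by degrees or by sizes of branches.
Such counts need the links of $T_N$, which the histogram does not show.

Our goal is to prove that the histogram is nevertheless enough. We show that
\begin{equation}
\label{eq_c}
\kappa_n(N)=2b\ln N+c_n+o(1)\qquad(n\ge1)
\end{equation}
almost surely, and that \emph{the joint law of finitely many of the random
constants $c_n$ determines the seed} (Theorem \ref{thm_main}). This extends the
effect found in \cite{mk} from one pair of seeds to all pairs. It also implies
the three theorems just quoted, and replaces the observation of the whole tree
by a list of $(\ln N)^{O(1)}$ distances. The proof does not use those theorems.

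Some of the tools have been used before. Triangular families of martingales,
and the choice of a minimal observable on which two seeds differ, come from
\cite{cdkm}. Polynomial martingales and random cumulants are familiar for the
distances from a root \cite{cdj,kms}. Limit theorems for the mean distance in
one tree, i.e.\ for the Wiener index, can be found in \cite{nein,gm,jan}. The
new step is the recovery of the seed from the poles of the correlation
functions of the histogram.

Section \ref{sec_avg} shows what the averaged histogram remembers and what it
misses. In Section \ref{sec_alg} we give an exact algorithm for its
correlations. The theorems are stated and proved in Section \ref{sec_res}, and
discussed in Section \ref{sec_disc}.

\section{Weights of nodes and averaged distances}
\label{sec_avg}

We encode the histogram in the Hosoya polynomial, and also introduce its
weighted version:
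\[
H_N(z)=\sum_{u,v}z^{s(u,v)},\qquad
H^w_N(z)=\sum_{u,v}w(u)w(v)\,z^{s(u,v)} .
\]
Put $\lambda(z)=\beta+bz$ and $Y_v=\sum_u z^{s(u,v)}$. Each link corresponds to
exactly one node other than $v$, namely its end farther from $v$. Hence
$\sum_u \deg u\; z^{s(u,v)}=(1+1/z)(Y_v-1)$, which gives
\begin{equation}
\label{eq_Y}
z\sum_u w(u)z^{s(u,v)}=\lambda(z)Y_v-\beta(1+z).
\end{equation}
Using this twice we get
\begin{equation}
\label{eq_HH}
z^2H^w_N(z)=\lambda(z)^2H_N(z)-\beta(1+z)\big(\lambda(z)N+z(N-2\beta)\big).
\end{equation}
So each of the two polynomials determines the other.

A leaf linked to $v$ adds $1+2zY_v$ to $H_N$. By Eq.~\eqref{eq_Y},
\begin{equation}
\label{eq_iter}
\E[H_{N+1}\mid T_N]=\Big(1+\frac{2\lambda(z)}{N-2\beta}\Big)H_N
+1-\frac{2\beta(1+z)N}{N-2\beta}.
\end{equation}
For $\beta=0$ this contains the iterative equations of \cite{mckk,mk}; for the
distances in scale-free trees see \cite{br}. Take two seeds with $k$ nodes, and
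let $\delta$ denote the difference between their averages. Then
\begin{equation}
\label{eq_diff}
\delta H_N(z)=\delta H_k(z)\prod_{i=k}^{N-1}\Big(1+\frac{2\lambda(z)}{i-2\beta}\Big).
\end{equation}
Differentiating at $z=1$, we find that the difference of the mean distances
tends to $\delta H_k'(1)/\big((k-2\beta)(k+1-2\beta)\big)$. For the chain and
the star with four nodes $\delta H_4'(1)=2$. The limit is thus $1/10$ for
$\beta=0$ and $1/6$ for $\beta=1/2$, to be compared with the estimates $0.109$
and $0.164$ in \cite{mk}.

Eq.~\eqref{eq_diff} also marks the limit of this method: the averaged histogram
remembers only the histogram of the seed. Let $S(a_1,\dots,a_g)$ consist of a
centre linked to $g$ middle nodes, the $i$-th of which carries $a_i$ leaves. The
ten-node trees $S(0,3,3)$ and $S(1,1,4)$ have different maximal degrees, but both
have
\[
H_{10}(z)=10+2(9z+15z^2+12z^3+9z^4).
\]
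They give the same $\E p_N$ for every $N$ and every $\beta$. To separate them
one has to look at fluctuations.

\section{Algorithm for the correlations}
\label{sec_alg}

Take $r$ pairs of marked points, and let the $a$-th pair carry a variable
$z_a$. We call the $2r$ points \emph{ends} and denote their set by $\Omega$.
For $C\subseteq\Omega$, let $q(C)$ be the product of $z_a$ over the pairs with
exactly one end in $C$. Let $\Lambda(C)$ be the sum of $\lambda(z_a)$ over the
ends in $C$, so that a complete pair is counted twice. Put
\[
\Delta(C)=\Lambda(C)-\lambda(q(C)).
\]
At $z_1=\dots=z_r=1$ we have $\Delta(C)=|C|-1$.

Given a partition $\pi$ of $\Omega$, place each block $B$ at a node $x_B$ of a
tree $T$. Different blocks may share a node. Let $s_a(x)$ be the resulting
distance between the two ends of pair $a$, and define
\begin{equation}
\Phi_\pi(T)=\sum_x\ \prod_{B\in\pi}w(x_B)\prod_{a=1}^r z_a^{s_a(x)} .
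\end{equation}
For the partition into single ends, $\Phi_\pi(T_N)=\prod_a H^w_N(z_a)$. For a
collection $\cB$ of disjoint subsets of $\Omega$ put
\begin{equation}
\label{eq_f}
f(\cB)=\sum_{\cC\subseteq\cB}\beta^{|\cB|-|\cC|}\,b^{|\cC|}\,
q\Big(\bigcup_{C\in\cC}C\Big),
\end{equation}
with $0^0=1$. In particular $f(\{B\})=\lambda(q(B))$.

\begin{lem}
\label{lem_iter}
Let $\pi/\cB$ be obtained from $\pi$ by merging the blocks in $\cB$ into one.
Then
\begin{equation}
\label{eq_system}
\E[\Phi_\pi(T_{N+1})\mid T_N]=\Phi_\pi(T_N)+\frac1{N-2\beta}
\sum_{\emptyset\ne\cB\subseteq\pi}f(\cB)\,\Phi_{\pi/\cB}(T_N).
\end{equation}
\end{lem}

\begin{pf}
When a leaf $v^*$ is linked to $v$, the weight of $v$ grows by $\beta$, and a
weight $b$ appears at $v^*$. Expand the product of weights in
$\Phi_\pi(T_{N+1})$. Let $\cB$ be the set of blocks which take one of these two
increments, and $\cC\subseteq\cB$ the set of those placed at $v^*$. Moving the
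blocks of $\cC$ from $v$ to $v^*$ adds one to $s_a$ if exactly one end of pair
$a$ is moved, and leaves $s_a$ unchanged otherwise. The sum over $\cC$ thus
gives $f(\cB)$ times a term in which all blocks of $\cB$ sit at $v$. Averaging
over $v$ with probabilities $w(v)/(N-2\beta)$ gives Eq.~\eqref{eq_system}.
\qed
\end{pf}

The system \eqref{eq_system} is triangular, and the eigenvector we need can be
built block by block. Define rational functions $\gamma(B)$ by $\gamma(B)=1$ for
$|B|=1$ and, for $|B|\ge2$, by
\begin{equation}
\label{eq_gamma}
\gamma(B)=\frac{R(B)}{\Delta(B)},\qquad
R(B)=\sum_{\cB}f(\cB)\prod_{C\in\cB}\gamma(C),
\end{equation}
where $\cB$ runs over the partitions of $B$ into at least two parts. These
functions are analytic near $z_1=\dots=z_r=1$. Adding the term with one part,
we obtain for every non-empty $B$
\begin{equation}
\label{eq_gamma2}
\Lambda(B)\gamma(B)=\sum_{\cB\text{ partition of }B}f(\cB)\prod_{C\in\cB}\gamma(C).
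\end{equation}
Now put
\begin{equation}
\label{eq_psi}
\Psi(T)=\sum_\pi\Phi_\pi(T)\prod_{B\in\pi}\gamma(B).
\end{equation}
Insert Eq.~\eqref{eq_system}, group the terms according to the partition
$\pi/\cB$ and its merged block, and apply Eq.~\eqref{eq_gamma2} to that block.
Since $\Lambda$ is additive over blocks, the result is
\begin{equation}
\label{eq_eigen}
\E[\Psi(T_{N+1})\mid T_N]=\Big(1+\frac{\Lambda(\Omega)}{N-2\beta}\Big)\Psi(T_N).
\end{equation}

This gives the limit of the correlations of the rescaled polynomial
\[
h_N(z)=N^{-2\lambda(z)}H_N(z).
\]

\begin{lem}
\label{lem_limit}
Let the seed $S$ have $k$ nodes; it may be random. For every $r$, uniformly in
a complex neighbourhood of $z_1=\dots=z_r=1$,
\begin{equation}
\label{eq_limit}
\lim_{N\to\infty}\E\prod_{a=1}^r h_N(z_a)=
\frac{\Gamma(k-2\beta)}{\Gamma(k-2\beta+\Lambda(\Omega))}
\prod_{a=1}^r\Big(\frac{z_a}{\lambda(z_a)}\Big)^{2}\ \E\Psi(S).
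\end{equation}
\end{lem}

\begin{pf}
Write $\Lambda=\Lambda(\Omega)$. By Eq.~\eqref{eq_eigen},
$N^{-\Lambda}\E\Psi(T_N)$ tends to
$\E\Psi(S)\,\Gamma(k-2\beta)/\Gamma(k-2\beta+\Lambda)$. We show that partitions
with fewer than $2r$ blocks do not contribute to this limit.

Choose $\rho>1$ so close to $1$ that $(2r-1)\lambda(\rho^r)<2r-1/2$, and that
for $|z_a-1|\le\rho-1$ the functions $\gamma(B)$ are bounded and
$\mathrm{Re}\,\Lambda\ge2r-1/4$. On this set $|\Phi_\pi|$ is at most its value
at $z_1=\dots=z_r=\rho$. At that point the partitions with fewer than $2r$
blocks form a closed subsystem of Eq.~\eqref{eq_system}. Its matrix is
triangular, with positive diagonal entries
$\sum_{B\in\pi}\lambda(q(B))<2r-1/2$. In a suitable norm this matrix has norm at
most $2r-1/2$. Hence $\E|\Phi_\pi(T_N)|=O(N^{2r-1/2})=o(|N^\Lambda|)$, and
$N^{-\Lambda}\E\prod_aH_N^w(z_a)$ has the same limit as
$N^{-\Lambda}\E\Psi(T_N)$.

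By Eq.~\eqref{eq_HH}, $h_N(z)$ differs from
$(z/\lambda(z))^2N^{-2\lambda(z)}H^w_N(z)$ by a non-random function which tends
to zero uniformly near $z=1$. Expanding the product over $a$, and using the
above limit for each subset of the pairs, we get Eq.~\eqref{eq_limit}.
\qed
\end{pf}

\section{Results of calculations}
\label{sec_res}

\begin{thm}
\label{thm_main}
Fix $0\le\beta<1$. For every seed, Eq.~\eqref{eq_c} holds almost surely with
finite random variables $c_1,c_2,\dots$ For every $k\ge3$ there is a finite
$n=n(k,\beta)$ such that the following holds for any two non-isomorphic seeds
with at least $3$ and at most $k$ nodes.

(a) The two joint laws of $(c_1,\dots,c_n)$ are different. Consequently, the
total variation distance between the two laws of $p_N$ has a positive lower
limit as $N\to\infty$.

(b) Suppose that only the distances in $M_N$ independent uniform pairs of nodes
of $T_N$ are observed, where $M_N/(\ln N)^n\to\infty$. The total variation
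distance between the two laws of this list of numbers still has a positive lower
limit.

The same is true for any two different probability distributions on the
isomorphism classes of seeds with $k$ nodes.
\end{thm}

\begin{thm}
\label{thm_order}
(a) Any two seeds as in Theorem \ref{thm_main} give different limits
\eqref{eq_limit} for some $r\le k(k+1)/2$.

(b) For every $r$ there are two non-isomorphic seeds of the same size
$O(r^4\ln^2(2r))$ for which all the averages
$\E[p_N(\ell_1)\cdots p_N(\ell_{r'})]$ with $r'\le r$ coincide, for every $N$
and every $\beta$.
\end{thm}

The main work is to show that $\Psi$ loses no information on the seed. We begin
with a check that one particular pole of $\gamma$ is really present.

\begin{lem}
\label{lem_res}
Let $d\ge2$. Let $B$ consist of both ends of a pair with variable $y$, and of
one end of each of $d$ other pairs, all with the same variable $t$. Let $y$ be
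the polynomial in $t$ defined by $\Delta(B)=0$, that is,
$2\lambda(y)=\lambda(t^d)-d\lambda(t)$. Then no $\Delta(C)$ with
$C\subsetneq B$ and $|C|\ge2$ vanishes identically in $t$, and
\[
R(B)\sim d!\,b\,(-bt)^d\qquad(t\to\infty).
\]
\end{lem}

\begin{pf}
We have $y\sim t^d/2$. If $C$ contains $m$ of the $t$-ends and, respectively,
none, one or both of the $y$-ends, then $\Delta(C)$ equals
\begin{align*}
A_m&=m\lambda(t)-\lambda(t^m)\sim-bt^m &&(2\le m\le d),\\
A'_m&=m\lambda(t)+\lambda(y)-\lambda(yt^m)\sim-byt^m &&(1\le m\le d),\\
A''_m&=m\lambda(t)+2\lambda(y)-\lambda(t^m)\sim bt^d &&(0\le m<d).
\end{align*}
This proves the first claim.

Let $F_m$, $G_m$ and $J_m$ be the values of $\gamma(C)/m!$ in these three cases,
with $F_0=0$ and $F_1=G_0=1$. For the moment treat $y$ as an independent
variable. Form the series $F=\sum_m F_m\theta^m$, and likewise $G$ and $J$,
modulo $\theta^{d+1}$. A tilde denotes the substitution $\theta\to t\theta$. Put
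$D=\lambda(t)\,\theta\,\partial_\theta$ and $P=\exp(\beta F+b\tilde F)$. By
Eq.~\eqref{eq_f} and the exponential formula for set partitions,
Eq.~\eqref{eq_gamma2} becomes
\begin{subequations}
\begin{align}
DF&=P-1,\label{eq_F}\\
(D+\lambda(y))G&=P(\beta G+by\tilde G),\label{eq_G}\\
(D+2\lambda(y))J&=P(\beta J+b\tilde J+\beta^2G^2+2\beta byG\tilde G+b^2\tilde G^2).
\label{eq_J}
\end{align}
\end{subequations}
In Eq.~\eqref{eq_J}, the terms with $J$ have the two $y$-ends in the same part,
and the others have them in different parts. A factor $y$ appears only when
exactly one of them belongs to a part in $\cC$. Put $I=J-\beta G^2$. Subtracting
$2\beta G$ times Eq.~\eqref{eq_G} from Eq.~\eqref{eq_J} gives
\[
(D+2\lambda(y))I=P(\beta I+b\tilde I+b\tilde G^2),
\]
or, in terms of coefficients,
\begin{equation}
\label{eq_I}
A''_mI_m=\sum_{i<m}P_{m-i}\lambda(t^i)I_i+b\,[\theta^m]P\tilde G^2 ,
\end{equation}
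where $A''_d=\Delta(B)$ and $[\theta^m]$ extracts a coefficient. The
coefficients of $G$ are regular on the curve $\Delta(B)=0$. Hence on this curve
the right side of Eq.~\eqref{eq_I} with $m=d$ equals $R(B)/d!$.

Now restrict to the curve and let $t\to\infty$. For $m\ge2$, Eq.~\eqref{eq_F}
expresses $A_mF_m$ as a linear combination of products
$\prod_i\lambda(t^{m_i})F_{m_i}$ with all $m_i<m$ and $\sum_i m_i=m$. By
induction $F_m=O(1)$. The same equation then gives $P_0=1$, $P_1\sim bt$ and
$P_m=O(t)$ for $m\ge2$.

Next, Eq.~\eqref{eq_G} reads $A'_mG_m=\sum_{i<m}P_{m-i}\lambda(yt^i)G_i$. By
induction, the terms with $i\le m-2$ are $o(yt^m)$, and $G_m=-bG_{m-1}+o(1)$.
Thus $G_m\to(-b)^m$. In the variable $\xi=t\theta$, the coefficients of $P$ and
$\tilde G$ therefore tend to those of $1+b\xi$ and $(1+b\xi)^{-1}$. It follows
that
\[
[\theta^m]P\tilde G^2=t^m\big((-b)^m+o(1)\big).
\]
Induction in Eq.~\eqref{eq_I} now gives $I_m=O(t^{m-d})=o(1)$ for $m<d$. For
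$m=d$, the sum over $i$ is then $o(t^d)$, and the last term is asymptotic to
$b(-bt)^d$.
\qed
\end{pf}

\begin{prop}
\label{prop_inj}
Take two different probability distributions on the isomorphism classes of
trees with $k$ nodes, and let $\delta$ denote the difference of their averages.
For some $r\le k(k+1)/2$, the rational function $\delta\Psi$ of $z_1,\dots,z_r$
is not identically zero.
\end{prop}

\begin{pf}
\emph{Step 1: the first level at which the distributions differ.} For variables
$t_{ii'}=t_{i'i}$ put
\[
\varphi_j(T;t)=\sum_{x_1,\dots,x_j}\ \prod_{i=1}^jw(x_i)
\prod_{i<i'}t_{ii'}^{s(x_i,x_{i'})}.
\]
If $\pi$ has $j$ blocks, then $\Phi_\pi$ is $\varphi_j$ evaluated at suitable
products of the $z_a$. Since $\varphi_1=k-2\beta$, we have $\delta\varphi_1=0$.

On the other hand $\delta\varphi_k\ne0$. Indeed, take a tree $S$ with $k$ nodes
whose two probabilities differ, and the monomial whose exponents form its
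distance matrix. For a tree $T$ with $k$ nodes, the coefficient of this monomial
in $\varphi_k(T;t)$ is $|\mathrm{Aut}\,S|\prod_{v\in S}w(v)>0$ if $T$ is
isomorphic to $S$, and is zero otherwise.

Let $j\le k$ be the smallest index with $\delta\varphi_j\neq0$. For every $r$,
\begin{equation}
\label{eq_dpsi}
\delta\Psi=\sum_{\pi:\,|\pi|\ge j}\delta\Phi_\pi\prod_{B\in\pi}\gamma(B).
\end{equation}
If $j=2$, take $r=1$; then $\delta\Psi=\delta\varphi_2\ne0$. From now on
$j\ge3$.

\emph{Step 2: choice of the pairs.} Take $r=j(j+1)/2$. Identify the pairs with
the edges of the complete graph on $\{1,\dots,j\}$, with one loop added at each
vertex. The edge $ii'$ carries the variable $t_{ii'}$, and the loop at $i$ the
variable $y_i$. Say that $C\subseteq\Omega$ has \emph{type} $i$ if it consists of
both ends of loop $i$ and of exactly one end, either one, of each edge $ii'$
with $i'\ne i$. Such a set has $j+1$ elements, and $\Delta(C)$ equals
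\[
\Delta_i=2\lambda(y_i)+\sum_{i'\ne i}\lambda(t_{ii'})-\lambda(Q_i),\qquad
Q_i=\prod_{i'\ne i}t_{ii'} .
\]
Let $V$ be the set $\Delta_1=\dots=\Delta_j=0$. On $V$ the variables $t_{ii'}$
are free, and $y_i$ equals $Q_i/2$ plus an affine function of them. The
monomials $Q_i$ are distinct and have degree $j-1\ge2$.

\emph{Step 3: if $|C|\ge2$ and $\Delta(C)$ vanishes identically on $V$, then
$C$ has a type.} Let $n_i\in\{0,1,2\}$ be the number of ends of loop $i$ in $C$,
and let $K$ be the set of edges (not loops) with exactly one end in $C$. Call a
pair complete if both its ends are in $C$. On $V$, the polynomial $\Lambda(C)$
has degree at most $j-1$, and its part of degree at least two is
$(b/2)\sum_in_iQ_i$. The degree of $q(C)$ is $(j-1)\,\#\{i:n_i=1\}+|K|$, and it
cannot exceed $j-1$. This leaves three cases.

(i) Exactly one $n_i$ equals $1$, and $K$ is empty. Then $\Delta(C)$ is the sum
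of $2\lambda(z_a)$ over the complete pairs. Its terms of degree at least two
exclude complete loops, and its linear terms then exclude complete edges. So
$|C|=1$, contrary to the assumption.

(ii) No $n_i$ equals $1$, and $|K|\le1$. The terms of degree at least two
exclude complete loops. Now $\Delta(C)$ is the sum of $2\lambda(z_a)$ over the
complete edges, minus $1$ if $K$ is empty. The linear terms exclude complete
edges. So $|C|\le1$, again a contradiction.

(iii) No $n_i$ equals $1$, and $|K|\ge2$. The terms of degree at least two give
$\sum_{i:n_i=2}Q_i=\prod_{ii'\in K}t_{ii'}$. Hence there is exactly one complete
loop $i$, and $K$ is the set of edges at $i$. Now $\Delta(C)-\Delta_i$ is the
sum of $2\lambda(z_a)$ over the complete edges, so there are none. Thus $C$ has
type $i$.

\emph{Step 4: the residue.} Iterating Eq.~\eqref{eq_gamma}, write
$\prod_{B\in\pi}\gamma(B)$ as a sum of terms of the form
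\[
\text{polynomial}\Big/\prod_{C\in\mathcal F}\Delta(C).
\]
Here $\mathcal F$ is a family of distinct sets of size at least two. Each of
them lies in a block of $\pi$, and any two are nested or disjoint. All sets
which have a type are of equal size, so those in $\mathcal F$ are pairwise
disjoint. Two sets of the same type share a loop, so each type occurs in
$\mathcal F$ at most once. By Step 3, each term multiplied by
$\Delta_1\cdots\Delta_j$ restricts to a well-defined rational function on $V$.
This restriction is zero unless all $j$ types occur in $\mathcal F$.

If all types occur, the corresponding sets $C_1,\dots,C_j$ contain
$j(j+1)=2r$ ends, so they partition $\Omega$. Each lies in a block of $\pi$. As
$|\pi|\ge j$ in Eq.~\eqref{eq_dpsi}, this forces $\pi=\{C_1,\dots,C_j\}$. There
are $2^{j(j-1)/2}$ such partitions, one for each way of distributing the two
ends of every edge between its two vertices. For each of them
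$\Phi_\pi=\varphi_j(\,\cdot\,;t)$ and $\Delta_i\gamma(C_i)=R(C_i)$. The function
$R_i=R(C_i)$ depends on the type only. Therefore
\begin{equation}
\label{eq_residue}
\big(\Delta_1\cdots\Delta_j\,\delta\Psi\big)\Big|_V
=2^{j(j-1)/2}\ \delta\varphi_j(t)\prod_{i=1}^jR_i\big|_V .
\end{equation}
Setting all $t_{ii'}$ equal and applying Lemma \ref{lem_res} with $d=j-1$, we
see that no $R_i|_V$ is identically zero. The right side of
Eq.~\eqref{eq_residue} is thus a non-zero rational function of the free
variables $t_{ii'}$. Hence $\delta\Psi\ne0$.
\qed
\end{pf}

The poles enter only through this algebraic argument. The limit
\eqref{eq_limit} is needed only near $z_a=1$, because a non-zero rational
function cannot vanish on an open set.

\begin{pf*}{Proof of Theorem \ref{thm_main} and of Theorem \ref{thm_order}(a).}
\emph{Convergence.} Expand $h_N(e^\xi)=\sum_{i\ge0}X_i(N)\xi^i$, where
$X_0(N)=1$. Apply Lemma \ref{lem_limit} to $r$ copies of $z$ and $r$ copies of
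$\bar z$. It shows that $\E|h_N(z)|^{2r}$ is bounded, uniformly in $N$ and in
$z$ in a disc around $1$ which depends on $r$. By Cauchy's formula, each
sequence $X_i(N)$ is bounded in every $L^p$.

For $r=1$ we have $\Psi(T_N)=H_N^w(z)+\gamma(\Omega)(N-2\beta)$. By
Eq.~\eqref{eq_eigen},
\[
Z_N(z)=\Psi(T_N)\Big/\prod_{i=|S|}^{N-1}\Big(1+\frac{2\lambda(z)}{i-2\beta}\Big)
\]
is a martingale. By Eq.~\eqref{eq_HH}, $h_N=U_NZ_N+\varepsilon_N$ with
non-random analytic functions $U_N$ and $\varepsilon_N$. Uniformly near $z=1$,
$U_N$ tends to a function without zeros and $\varepsilon_N$ tends to zero. The
Taylor coefficients of $Z_N(e^\xi)$ are therefore martingales bounded in $L^2$,
and they converge almost surely. So each $X_i(N)$ tends to a limit $X_i$, almost
surely and in every $L^p$. Since
\[
\ln h_N(e^\xi)=\sum_{i\ge1}\big(\kappa_i(N)-2b\ln N\big)\frac{\xi^i}{i!},
\]
Eq.~\eqref{eq_c} follows. Moreover, the vectors $(c_1,\dots,c_n)$ and
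$(X_1,\dots,X_n)$ are polynomial functions of each other.

\emph{Identification.} The Taylor coefficients of the limit \eqref{eq_limit} in
the variables $\xi_a=\ln z_a$ are the moments $\E[X_{i_1}\cdots X_{i_r}]$. The
factor in front of $\E\Psi(S)$ is non-zero near $z_a=1$, and is the same for all
seeds with $k$ nodes. By Proposition \ref{prop_inj}, the moments with
$r\le k(k+1)/2$ therefore determine the distribution of a random seed with $k$
nodes. They depend linearly on this distribution, which ranges over a
finite-dimensional simplex. Finitely many of them thus suffice. Let $n(k,\beta)$
be the largest index $i_a$ that is needed for any of the sizes $3,\dots,k$.

If two seeds have sizes $3\le k_1<k_2\le k$, grow the smaller one to $k_2$ nodes
and regard the outcome as a random seed. Its shape is not deterministic. Linking
always to an inner node increases the number of leaves, linking always to a leaf
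preserves it, and both events have positive probability. So we again have two
different distributions on trees of equal size.

This proves Theorem \ref{thm_order}(a), and shows that the two laws of
$(X_1,\dots,X_n)$, hence of $(c_1,\dots,c_n)$, differ. Choose a continuous
function $\chi:\mathbb R^n\to[0,1]$ whose averages under the two laws of
$(X_1,\dots,X_n)$ differ by some $\epsilon>0$. The variable
$\chi(X_1(N),\dots,X_n(N))$ is a function of $p_N$, and its averages converge to
these two values. The lower limit of the total variation distance is therefore
at least $\epsilon$. This gives part (a) of Theorem \ref{thm_main}.

\emph{Sampling.} Put $\mu=2b\ln N$ and define polynomials $L_i$ by
$\exp(\xi\ell-\mu(e^\xi-1))=\sum_iL_i(\ell)\xi^i$. Then
$X_i(N)=\sum_\ell p_N(\ell)L_i(\ell)$, and
\[
\sum_\ell p_N(\ell)L_i(\ell)^2=[\xi^i\zeta^i]\;
h_N(e^{\xi+\zeta})\exp\big(\mu(e^\xi-1)(e^\zeta-1)\big).
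\]
The right side is a polynomial in $\mu$ of degree at most $i$. Its coefficients
are fixed linear combinations of $X_0(N),\dots,X_{2i}(N)$, so its average is
$O(\mu^i)$. Given the tree, the sampled distances are independent with law
$p_N$. The mean of $L_i$ over the sample thus estimates $X_i(N)$ with mean
square error $O(\mu^i/M_N)$, which tends to zero for $i\le n$. The vector of
these sample means converges in probability to $(X_1,\dots,X_n)$. The same
function $\chi$ now gives part (b).
\qed
\end{pf*}

\begin{pf*}{Proof of Theorem \ref{thm_order}(b).}
Consider the trees $S(a_1,\dots,a_g)$ of Section \ref{sec_avg} with $g$ fixed.
We claim that $\varphi_j$ is a symmetric polynomial in $a_1,\dots,a_g$ of degree
at most $j$. To see this, sort the $j$-tuples of nodes into classes. Record for
each entry whether it is the centre, the $i$-th middle node or a leaf of the
$i$-th middle node, and record which entries coincide. All distances are
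constant within a class. The number of tuples in a class is a product of falling
factorials of the $a_i$, with one linear factor for each distinct leaf. An entry
at the $i$-th middle node has weight $1+\beta(a_i-1)$, and the other weights do
not depend on the $a_i$. This proves the claim. For $j\le2r$, the function
$\varphi_j$ therefore depends only on $g$ and the power sums $\sum_ia_i^m$ with
$1\le m\le2r$.

We use the classical counting argument for the Prouhet--Tarry--Escott problem.
There are at least $2^g$ subsets $\{a_1,\dots,a_g\}$ of $\{1,\dots,2g\}$. Their
vectors of power sums take at most
$\prod_{m=1}^{2r}(2g)^{m+1}=(2g)^{r(2r+3)}$ values. If $g$ is a large enough
multiple of $r^2\ln(2r)$, two different subsets have the same vector. The two
trees have the same size, at most $1+g+2g^2$. They are not isomorphic, since an
isomorphism must preserve the centre and hence the set of the $a_i$.

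For any $r'\le r$ pairs, all the $\Phi_\pi$ agree on these two seeds. By Lemma
\ref{lem_iter} their averages agree for every $N$. By Eq.~\eqref{eq_HH}, so do
the polynomials $\E\prod_{a=1}^{r'}H_N(z_a)$, whose coefficients are
$N^{2r'}\E[p_N(\ell_1)\cdots p_N(\ell_{r'})]$.
\qed
\end{pf*}

\section{Discussion}
\label{sec_disc}

The memory held by the node-node distances has two levels. The averaged
histogram, studied in \cite{mk}, retains exactly the histogram of the seed. The
law of the histogram retains the seed itself. By Theorem \ref{thm_order}, the
order of correlations required to separate all seeds with at most $k$ nodes lies
between a constant multiple of $k^{1/4}/\sqrt{\ln k}$ and $k(k+1)/2$.

It matters that the distances are taken between all pairs of nodes. In an
exponential tree, the histogram of distances from a fixed root is a Markov chain
by itself, since a new node appears one level below a uniformly chosen one. Two
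rooted seeds with the same number of nodes on each level are then never
separated. For pairs of nodes no such loss occurs: the residue
\eqref{eq_residue} returns the joint distances among $j$ nodes of the seed,
although the observer sees only distances between two.

As in \cite{cdkm,bemr,mm}, the result concerns probability laws. One large tree
gives a non-vanishing statistical advantage, and we do not claim that it reveals
the seed with certainty. We have not estimated the size of this advantage or the
number $n(k,\beta)$. In particular, it remains open whether $n=1$ is enough,
i.e.\ whether the limit law of the mean distance alone determines the seed. The
method also relies on distances being unchanged by later growth, so it does not
cover networks whose nodes arrive with two or more links.

\end{document}
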